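# Spontaneous magnetization in high-density quark matter with a spiral tensor condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that massless quark matter with the tensor-type four-point interaction can be spontaneously magnetized without anomalous magnetic moments. The uniform spin polarized condensate is embedded in a family of chiral spirals. An exact identity between two curvatures of the thermodynamic potential shows that the uniform phase is a saddle point. Within this family, the minimum is a spiral whenever any condensate is favored. Its magnetization is obtained in closed form at any temperature, and is nonzero at positive chemical potential. In the cold model without the Dirac sea, the spiral is already favored at a density 21% below the uniform threshold. The implication for hybrid stars is discussed.

## §1. Introduction

The phases of quantum chromodynamics at low temperature and large chemical potential are beyond present lattice simulations, and are mostly studied with effective models [1]. One open question is whether quark matter can be a ferromagnet [2]. If so, a quark core could supply the strong magnetic field of a magnetar [3].

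In the Nambu–Jona-Lasinio (NJL) model, a tensor-type interaction produces a uniform spin polarized condensate $F$ at high density [4]. Tsue et al. [5] found that this condensate gives no spontaneous magnetization to minimally coupled massless quarks. They obtained one by adding anomalous magnetic moments as external parameters. The uniform phase has since been studied at finite temperature [6], with a chiral condensate [7], with an axial-vector mean field [8] and in compact stars [9]. Most recently, Miller et al. [10] examined its dependence on the regularization and estimated its magnetization with an effective magneton.

Another mechanism is known in the scalar channel. In the dual chiral density wave [11], the lowest Landau level has an asymmetric spectrum [12, 13], and Yoshiike, Nishiyama and Tatsumi showed that this leads to spontaneous magnetization [14]. Spirals with a tensor component have been considered in strong external fields [15]. Maruyama and Tatsumi [7] suggested that the tensor condensate should have a density wave of its own in the chirally restored phase, and left its study open.

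In this paper, that density wave is constructed in the model of Ref. [5], with no new coupling. Three results are obtained in the mean field approximation.

1. The uniform spin polarized phase is unstable against the spiral. This follows from an identity that holds at every temperature and chemical potential, with or without the Dirac sea.
2. The spiral is magnetized by minimal coupling alone. The magnetization is independent of how the sea energy is regularized.
3. The spiral appears at a lower density than the uniform phase.

The spectrum used below, and one curvature of the potential at $T=0$ without the sea, were obtained in Ref. [8] for a uniform axial-vector field. That field costs interaction energy and appears only above a critical coupling. The wave number of a spiral enters the spectrum in the same way but has no such cost. The use of the spectral asymmetry follows Refs. [13, 14].

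The paper is arranged as follows. In §2 and §3 the thermodynamic potential is derived. In §4 the uniform phase is shown to be unstable. In §5 the potential is expanded in a weak magnetic field, and in §6 the magnetization is obtained. Hybrid stars are considered in §7. The last section gives a summary and the limits of the result.

## §2. Thermodynamic potential under external magnetic field

We take two massless flavors and three colors. In terms of the spin matrices $\Sigma_i$, the Lagrangian density of Ref. [5] is

$$
\mathcal L=\bar\psi i\gamma^\mu D_\mu\psi+\frac G2\sum_{i=1}^3\Big[(\bar\psi\Sigma_i\vec\tau\psi)^2+(\bar\psi i\gamma_5\Sigma_i\psi)^2-(\bar\psi i\gamma_5\Sigma_i\vec\tau\psi)^2-(\bar\psi\Sigma_i\psi)^2\Big],
\tag{2.1}
$$

with $G>0$, charges $Q_u=2e/3$ and $Q_d=-e/3$, and a magnetic field $B$ along the $z$-axis. The first two channels are attractive and are chiral partners. We let the condensate rotate between them:

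$$
-G\langle\bar\psi\Sigma_3\tau_3\psi\rangle=F\cos2bz,\qquad G\langle\bar\psi i\gamma_5\Sigma_3\psi\rangle=F\sin2bz .
\tag{2.2}
$$

This condensate is electrically neutral and axially symmetric. The uniform phase is the case $b=0$.

The mean field term in the Hamiltonian is $F\beta\Sigma_3\tau_3e^{-2i\gamma_5\tau_3bz}$. The unitary transformation $\psi=e^{i\gamma_5\tau_3bz}\psi'$ removes its $z$-dependence. Since $\alpha_i=\gamma_5\Sigma_i$, we obtain for each flavor

$$
h_f=\boldsymbol\alpha\cdot(\hat{\boldsymbol p}-Q_f\boldsymbol A)+\tau_f\,(F\beta\Sigma_3+b\Sigma_3),\qquad \tau_u=1,\quad\tau_d=-1 .
\tag{2.3}
$$

### 2.1 $B=0$ case

A rotation by $\pi$ about the $x$-axis maps $h_u$ onto $h_d$. This symmetry, parity, axial symmetry and flavor conservation make all tensor bilinears of $\psi'$ other than $\bar\psi'\Sigma_3\tau_3\psi'$ vanish. Thus (2.2) is self-consistent once the gap equation for $F$ holds.

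Squaring $h_u$ gives

$$
h_u^2=p^2+F^2+b^2+2\big(bp_z\gamma_5+bF\beta+F\beta\Sigma_3\,\boldsymbol\alpha_\perp\!\cdot\boldsymbol p_\perp\big).
$$

The three terms in parentheses anticommute. Also, $\Sigma_2$ anticommutes with $h_u$ when $p_y=0$. The levels are therefore $\pm E_+$ and $\pm E_-$, where [8]

$$
E_\pm^2=p^2+F^2+b^2\pm2\sqrt{F^2p_\perp^2+b^2\varepsilon^2},\qquad \varepsilon=\sqrt{p_z^2+F^2}.
\tag{2.4}
$$

A pair of levels $\pm E$ contributes $\phi(E)=-\int_E^\infty w(E')\,dE'$ to the thermodynamic potential, with

$$
w(E)=n(E-\mu)+n(E+\mu)-\zeta(E),\qquad n(x)=\frac1{e^{x/T}+1}.
\tag{2.5}
$$

The function $\zeta$ describes the regularized Dirac sea:

$$
\zeta(E)=\frac E{\sqrt\pi}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,r(\tau)\,e^{-\tau E^2}.
$$

The choice $r=0$ drops the sea energy, as in Refs. [5, 8]. The choices $r=\theta(\tau-\Lambda^{-2})$ and $r=(1-e^{-\tau\Lambda^2})^3$ give the proper-time and Pauli–Villars schemes. In all three cases $0\le\zeta\le1$ and $w=O(E^{-6})$. A sharp momentum cutoff is not used, since it would make the potential depend on $b$ even at $F=0$.

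Let $V(E)$ be the momentum-space volume of the region $E_-\le E$ plus that of the region $E_+\le E$. Then

$$
\Phi(F,b)=\frac{F^2}{2G}+6\sum_\pm\int\!\frac{d^3p}{(2\pi)^3}\,\phi(E_\pm)=\frac{F^2}{2G}-\frac3{4\pi^3}\int_0^\infty V(E)\,w(E)\,dE .
\tag{2.6}
$$

This function is continuous and even in both $F$ and $b$, so we take $F,b\ge0$. Normal matter has $V=8\pi E^3/3$, and its potential is denoted by $\Phi_N$.

### 2.2 $B>0$ case

In a Landau level $\nu\ge1$, the Hamiltonian (2.3) reduces to the same $4\times4$ matrix as at $B=0$, with $p_\perp^2=2|Q_f|B\nu$. In the level $\nu=0$ only $\Sigma_3=\operatorname{sgn}Q_f=\tau_f$ occurs. Both flavors then have

$$
E_{\nu=0}=b\pm\sqrt{p_z^2+F^2},
\tag{2.7}
$$

which is asymmetric about zero. Let $\omega(b)$ be the thermodynamic potential per unit length of the levels (2.7). We have

$$
\Phi_B=\frac{F^2}{2G}+3\sum_f\frac{|Q_f|B}{2\pi}\Big[\omega(b)+\sum_{\nu\ge1}g(2|Q_f|B\nu)\Big],\qquad
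g(u)=\sum_\pm\int\!\frac{dp_z}{2\pi}\,\phi(E_\pm)\Big|_{p_\perp^2=u}.
\tag{2.8}
$$

## §3. The momentum-space volume in three cases

We use the odd function

$$
k(x)=\operatorname{sgn}(x)\sqrt{x^2-F^2}\;\theta(|x|-F).
\tag{3.1}
$$

For $F>0$, put $y=\pm\sqrt{p_\perp^2+b^2\varepsilon^2/F^2}$, with $y>0$ on the lower band and $y<0$ on the upper band. Both bands then obey $E^2=(y-F)^2+(1-b^2/F^2)p_z^2$, and

$$
V(E)=2\pi\iint|y|\,dy\,dp_z\quad\text{over}\quad (y-F)^2+\Big(1-\frac{b^2}{F^2}\Big)p_z^2\le E^2,\quad |y|\ge\frac{b\varepsilon}F .
\tag{3.2}
$$

### 3.1 Small $b$ case

At $b=0$ the region is a disk. With $k=k(E)$ and $\chi=\arcsin[\min(1,F/E)]$, we find

$$
V_0=4\pi\Big(FE^2\chi+F^2k+\frac23k^3\Big),\qquad \partial_FV_0=4\pi(E^2\chi+Fk),\qquad \partial_F^2V_0=8\pi k .
\tag{3.3}
$$

A small $b$ has two effects. First, it stretches the disk along $p_z$ by the factor $(1-b^2/F^2)^{-1/2}$. Second, it removes the strip $|y|<b\varepsilon/F$, whose contribution is

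$$
\frac{2\pi b^2}{F^2}\int_{-k}^k\varepsilon^2\,dp_z+o(b^2).
$$

Hence $V=V_0+b^2W+o(b^2)$, where

$$
W=\frac{V_0}{2F^2}-4\pi\Big(k+\frac{k^3}{3F^2}\Big)=\frac{2\pi}F\,(E^2\chi-Fk).
\tag{3.4}
$$

For $b\le F/2$ and fixed $F$, both effects are bounded by a constant times $b^2(1+E^3)$. The expansion may therefore be integrated in (2.6). Comparison of (3.3) with (3.4) gives

$$
2W=-\partial_F^2V_0+\frac1F\,\partial_FV_0\qquad\text{for every }E.
\tag{3.5}
$$

### 3.2 $b>F$ case

Now both bands increase with $p_\perp$, starting from $|\varepsilon\mp b|$. Put $s^2=b^2-F^2$. The lower band fills $p_\perp^2\le u_+$ when $|\varepsilon-b|\le E$, and the upper band fills $p_\perp^2\le u_-$ when $\varepsilon+b\le E$, where

$$
u_\pm=E^2-s^2-p_z^2\pm2\sqrt{F^2E^2+s^2p_z^2}.
$$

At the end points $|p_z|=|k_\pm|$, with $k_\pm=k(E\pm b)$, the square root equals $|s^2\pm bE|$. Integration of $\pi u_\pm$ over $p_z$ gives

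$$
V=2\pi\sum_\pm\Big[E(E\pm b)k_\pm-\frac{k_\pm^3}3\pm\frac{F^2E^2}s\operatorname{arsinh}\frac{s|k_\pm|}{FE}\Big].
\tag{3.6}
$$

Let $F\to0$ at fixed $b$. The $O(F^2)$ parts of the algebraic terms cancel in the sum, and

$$
V=\frac{8\pi}3E^3+\frac{2\pi F^2E^2}b\ln\Big|\frac{E+b}{E-b}\Big|+o(F^2).
\tag{3.7}
$$

On a bounded energy range, the difference of the two inverse hyperbolic sines is at most this logarithm plus a constant. Thus (3.7) may also be integrated over such a range.

### 3.3 Large $F$ or large $b$ case

The existence of a minimum will follow from

$$
V\le16\pi\,[E(E+F)]^{3/2}\quad\text{for all }F,b,\qquad V\to\frac{8\pi}3E^3\quad(b\to\infty,\ F\text{ bounded}).
\tag{3.8}
$$

For $b<F$, Eq. (3.2) gives $|y-F|\le E$, so that $\int|y|\,dy\le2E(E+F)$. It also gives

$$
p_z^2\le\frac{F^2E^2}{F^2-b^2},\qquad p_z^2\le F^2-b^2+E^2+2EF .
$$

We use the first inequality if $F^2-b^2\ge EF$, and the second otherwise. In both cases $p_z^2\le3E(E+F)$, which proves the bound.

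For $b\ge F$, put $y_0=b\varepsilon/F\ge F$. On the boundary of the lower band, $(y-F)^2-(y_0-F)^2=E^2-(\varepsilon-b)^2$. Therefore

$$
u_+=E^2-(\varepsilon-b)^2+2F(y-y_0),\qquad 0\le y-y_0\le\min\Big\{E,\ \frac{E^2}{2(y_0-F)}\Big\}.
$$

Since $k$ is concave above $F$, the allowed values of $p_z$ have total length at most $2k(F+2E)=4\sqrt{E(E+F)}$. The upper band fills less than the lower one, so the bound follows again.

As $b\to\infty$, the upper band is empty, $F(y-y_0)\to0$ and $|dp_z/d\varepsilon|\to1$. Then $V\to2\pi\int_{-E}^E(E^2-x^2)\,dx=8\pi E^3/3$.

## §4. Instability of the uniform spin polarized phase

### 4.1 Massless case

Write $\Phi(F,b)=\Phi(F,0)+\frac12\kappa b^2+o(b^2)$. The operator on the right-hand side of (3.5) annihilates $F^2/2G$. Thus (2.6) and (3.5) give

$$
\kappa=-\frac3{2\pi^3}\int_0^\infty Ww\,dE=-\frac{\partial^2\Phi}{\partial F^2}+\frac1F\frac{\partial\Phi}{\partial F}.
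$$

At any uniform solution $F>0$ of the gap equation $\partial\Phi/\partial F=0$, we obtain

$$
\boxed{\ \frac{\partial^2\Phi}{\partial b^2}=-\frac{\partial^2\Phi}{\partial F^2}\ }
\tag{4.1}
$$

A uniform solution with positive curvature in $F$ therefore has an equal negative curvature in $b$. **It is a saddle point, and is not even metastable.** Only the boundedness and decay of $w$ were used. The identity holds for all $T$, $\mu$ and $G$ and for all three treatments of the sea. It also holds for $\mu_u\ne\mu_d$, with $w$ averaged over the flavors.

The marginal case, in which both curvatures vanish, can be excluded under the following condition.

**(S)** Either $w\ge0$ everywhere, or there is an $E_0$ such that $w\ge0$ for $E<E_0$ and $w\le0$ for $E>E_0$.

This condition holds at every temperature without the sea. With the sea it holds at $T=0$, where $E_0=\mu$. From (3.3) and (3.4),

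$$
\frac{2FW}{\partial_FV_0}=\varrho(E)\equiv\frac{2\chi-\sin2\chi}{2\chi+\sin2\chi}.
$$

This ratio is positive and non-increasing in $E$, because $\sin x/x$ decreases on $(0,\pi]$. The gap equation reads $F/G=(3/4\pi^3)\int w\,\partial_FV_0\,dE$, so $w$ is not identically zero. If $w\ge0$, it follows at once that $\kappa<0$. In the other case $[\varrho(E)-\varrho(E_0)]\,w(E)\ge0$, and

$$
\kappa=-\frac3{4\pi^3F}\int_0^\infty\varrho\,w\,\partial_FV_0\,dE\le-\frac{\varrho(E_0)}G<0 .
\tag{4.2}
$$

The identity (4.1) also survives if the divergences of the sea are subtracted instead of being cut off. At large $E$,

$$
V=\frac{8\pi}3E^3+4\pi F^2E+\frac{\pi F^2(4b^2-F^2)}{3E}+O(E^{-3}),
$$

and each divergent term satisfies (3.5) separately. Counterterms proportional to $F^2$ and $F^2(4b^2-F^2)$ thus leave (4.1) unchanged, whatever their coefficients.

### 4.2 Case with a chiral condensate

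If the usual scalar interaction is added, uniform solutions with both a dynamical mass $M>0$ and $F>0$ can occur [7]. Let the chiral condensate rotate by the same angle as (2.2), so that $M\beta$ is added to (2.3). The characteristic polynomial, Eq. (3) of Ref. [8], takes the form

$$
\det(E-h_f)=\prod_{\eta=\pm}(E^2-E_\eta^2)-8MFbE+O(b^2),\qquad E_\eta^2=p_z^2+(m_\perp+\eta F)^2,
$$

where $m_\perp=\sqrt{p_\perp^2+M^2}$. Both levels $\pm E_\eta$ shift by $\eta bM/m_\perp$, so the sea energy is unchanged to first order. With $N(E)=n(E-\mu)-n(E+\mu)$ and $x=m_\perp+\eta F$, we obtain

$$
\frac{\partial\Phi}{\partial b}\Big|_{b=0}=6\sum_\eta\int\!\frac{d^3p}{(2\pi)^3}\frac{\eta M}{m_\perp}N(E_\eta)=-\frac{3M}{2\pi^2}\int dp_z\int_{M-F}^{M+F}\!dx\;N\Big(\sqrt{x^2+p_z^2}\Big).
\tag{4.3}
$$

This is nonzero whenever the quark density is nonzero. In the chiral limit, such a uniform state is therefore not stationary with respect to $b$. We now return to the model (2.1).

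## §5. Replacement of the Landau sum by an integral

Integration by parts on each interval $[a\nu,a(\nu+1)]$ gives the exact formula

$$
a\Big[\frac{g(0)}2+\sum_{\nu\ge1}g(a\nu)\Big]-\int_0^\infty g\,du=a\int_0^\infty g'(u)\Big(\Big\{\frac ua\Big\}-\frac12\Big)du,
\tag{5.1}
$$

where the braces denote the fractional part. We have $|\partial E_\pm/\partial p_\perp|\le1$, while $\phi'=w$ is bounded and $O(E^{-6})$. Hence $g'$ is integrable, and the right-hand side is $o(a)$ by the Riemann–Lebesgue lemma. In particular, the de Haas–van Alphen oscillations do not contribute at first order in $B$, even at $T=0$.

The levels (2.7) for $b$ and $-b$ together form the spectrum (2.4) at $p_\perp=0$. Thus $g(0)=\omega(b)+\omega(-b)$. Inserting (5.1) with $a=2|Q_f|B$ into (2.8), and using $|Q_u|+|Q_d|=e$, we get

$$
\Phi_B=\Phi(F,b)+\frac{3eB}{4\pi}\,\big[\omega(b)-\omega(-b)\big]+o(B).
\tag{5.2}
$$

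## §6. Spontaneous magnetization without anomalous magnetic moments

### 6.1 The magnetization

At $\mu=0$, $\omega$ depends only on the absolute values of the levels, which are the same for $b$ and $-b$. The bracket in (5.2) then vanishes for every regularization of the sea energy. Its value at other $\mu$ follows from the particle number $\rho_b=-\partial\omega(b)/\partial\mu$.

At $T=0$, the particle number is $-\frac12\sum\operatorname{sgn}(E-\mu)$, summed over $|E|<L$ with $L\to\infty$ [13, 16]. The number of levels (2.7) per unit length between $E_1$ and $E_2$ is $[k(E_2-b)-k(E_1-b)]/\pi$. Therefore

$$
\rho_b=\lim_{L\to\infty}\frac{2k(\mu-b)+k(L+b)-k(L-b)}{2\pi}=\frac{k(\mu-b)+b}\pi .
\tag{6.1}
$$

This includes the charge induced in the Dirac sea. That charge is finite and is required by the axial anomaly, so it is kept even when the sea energy is dropped.

The magnetization is $\mathcal M=-\partial\Phi_B/\partial B$ at $B\to0^+$ and fixed mean field. From (5.2) and (6.1),

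$$
\mathcal M=\frac{3e}{4\pi^2}\int_0^\mu\big[2b+k(\mu'-b)-k(\mu'+b)\big]\,d\mu' .
$$

Since $x-k(x)$ is odd, this becomes, for $\mu\ge0$,

$$
\boxed{\ \mathcal M(\mu,T=0)=\frac{3e}{4\pi^2}\int_{|\mu-b|}^{\mu+b}\big[x-k(x)\big]\,dx\ }
\tag{6.2}
$$

Equivalently,

$$
\mathcal M=\frac{3e}{4\pi^2}\big[2\mu b-K(\mu+b)+K(|\mu-b|)\big],\qquad K(x)=\frac{\theta(x-F)}2\Big[x\,k(x)-F^2\operatorname{arcosh}\frac xF\Big].
$$

The integrand of (6.2) is positive, so $\mathcal M>0$ whenever $F$, $b$ and $\mu$ are positive.

At finite temperature, $\rho_b$ is the thermal average of (6.1). Extending $\mathcal M(\mu,0)$ as an odd function of $\mu$, we have

$$
\mathcal M(\mu,T)=\int_{-\infty}^\infty\frac{\mathcal M(\mu',0)\,d\mu'}{4T\cosh^2[(\mu'-\mu)/2T]} .
\tag{6.3}
$$

For $\mu>0$, the kernel is larger at each $\mu'>0$ than at $-\mu'$. Thus $\mathcal M>0$ at every temperature.

Two limits provide checks. For $b=0$ we recover $\mathcal M=0$, as found in Ref. [5]. For $F\ge\mu+b$, Eq. (6.2) gives $\mathcal M=3e\mu b/2\pi^2$, the value fixed by the Wess–Zumino–Witten term for a chiral angle $2bz$ [17].

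Anomalous magnetic moments would not change (6.2). Their first-order contribution is proportional to the spatial average of $\cos2bz$, which is zero.

### 6.2 The minimum and its onset

By (3.8), $\Phi\ge F^2/2G-C(1+F^{3/2})$ with $C$ independent of $b$. Also, $\Phi-F^2/2G\to\Phi_N$ as $b\to\infty$ at bounded $F$. Hence, if $\Phi<\Phi_N$ anywhere, the minimum of $\Phi$ is attained at finite $b$ and $F>0$. By §4.1 it cannot lie at $b=0$. Together with §6.1, this gives the main result.

> Let $\mu>0$ and let (S) hold. If any state of the form (2.2) lies below normal matter, then the minimum of $\Phi(F,b)$ is a spiral with $F>0$ and $b>0$. It lies strictly below every state with $b=0$, and it has the nonzero spontaneous magnetization (6.2), (6.3).

If (S) fails, Eq. (4.1) gives the same conclusion unless the uniform minimum has exactly zero curvature in $F$.

Let us now take the setting of Ref. [5], namely $T=0$ without the sea. Equation (3.7) gives

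$$
\Phi-\Phi_N=\frac{F^2}2\Big[\frac1G-\frac{3\mu^2}{\pi^2}\,\ell\Big(\frac b\mu\Big)\Big]+o(F^2),
\tag{6.4}
$$

$$
\ell(x)=\frac1x\int_0^1t^2\ln\Big|\frac{t+x}{t-x}\Big|\,dt=\frac13\Big[1+\frac1x\ln\Big|\frac{1+x}{1-x}\Big|+x^2\ln\Big|\frac{1-x^2}{x^2}\Big|\Big].
$$

Here $\ell(0)=1$. By (3.5), $\partial_FV_0/F$ decreases with $F$, so a uniform solution exists only for $\mu>\mu_c=\pi/\sqrt{3G}$. On the other hand,

$$
\ell\Big(\frac58\Big)=\frac13\Big[1+\frac85\ln\frac{13}3+\frac{25}{64}\ln\frac{39}{25}\Big]\simeq1.173 .
$$

The minimum is therefore a magnetized spiral for all

$$
\mu>\mu_c/\sqrt{\ell(5/8)}\simeq0.923\,\mu_c .
\tag{6.5}
$$

For $G=20\ \mathrm{GeV}^{-2}$, this is $0.374$ GeV instead of $0.406$ GeV. The corresponding density of normal matter is lower by 21%.

### 6.3 An explicit solution

In the same setting, both stationarity conditions can be solved explicitly on the line $b=F$. There $E_\pm=\mathcal E\pm F$ with $\mathcal E=\sqrt{p^2+F^2}$. For $\mu<2F$ only the lower band is occupied, up to $p=F\sinh t$, where $\mu=F(\cosh t-1)$.

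The angular average of $\partial E_-/\partial b$ is $(2F-\mathcal E)/3\mathcal E$. The derivative of $E_-$ along the line is $F/\mathcal E-1$. Integrating both over the Fermi sphere, we find the conditions

$$
\sinh t\cosh t-t=\frac13\sinh^3t,\qquad GF^2\sinh^3t=2\pi^2 .
\tag{6.6}
$$

They give $t\simeq1.616$, $F=b\simeq0.619\,\mu$ and $G\mu^2\simeq3.65$. The condition $\mu<2F$ is satisfied.

For $G=20\ \mathrm{GeV}^{-2}$ this solution lies at $\mu\simeq0.427$ GeV. The table compares it with the uniform solution at the same $\mu$.

| | Uniform phase [5] | Spiral (6.6) |
|---|---|---|
| $F$ (GeV) | 0.144 | 0.264 |
| $\pi^2(\Phi_N-\Phi)/\mu^4$ | 0.0076 | 0.078 |
| $\mathcal M/e$ from minimal coupling (GeV$^2$) | 0 | $4.7\times10^{-3}$ |
| $\mathcal M/e$ from anomalous moments (GeV$^2$) | $1.7\times10^{-3}$ | 0 |

The last entry for the uniform phase uses the formula of Ref. [5], $\mathcal M=F(\mu_u+\mu_d)/2G$, where $\mu_u$ and $\mu_d$ now denote the moments adopted there. The spiral gains about ten times as much condensation energy.

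## §7. Magnetic field of hybrid compact star

Following Ref. [5], consider a star of radius $R$ with a quark core of radius $r_q$, magnetized as a single domain. In Heaviside–Lorentz units, the dipole field at the pole is

$$
B_{\rm pole}=\frac23\,\mathcal M\Big(\frac{r_q}R\Big)^3 .
\tag{7.1}
$$

The solution (6.6) has $\mathcal M\simeq7\times10^{16}$ G. A core occupying 1% of the volume then gives $B_{\rm pole}\simeq5\times10^{14}$ G, which is in the magnetar range. No quark magnetic moment enters this estimate. It is only an order of magnitude, since domains, screening and charge neutrality are ignored.

## §8. Summary and concluding remarks

It has been shown that the tensor-type interaction can magnetize massless quark matter without anomalous magnetic moments. The uniform spin polarized phase is a saddle point, as a consequence of the identity (4.1). Allowing its chiral angle to rotate lowers both the potential and the onset density. The resulting spiral has the magnetization (6.2), (6.3).

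The instability is a statement about the full mean field theory, since one direction of descent suffices. The minimum in §6.2 is taken only over the family (2.2), which contains the state of Ref. [5]. We do not claim that the spiral is the absolute ground state, or that it is stable against every deformation. Other textures can lie below it:

- A standing wave has the same second-order threshold as the spiral and no magnetization. A fourth-order expansion, not reproduced here, indicates that it is preferred just above that threshold, as a real modulation is in the scalar channel [18].
- The uniform crossed field $F\beta(\Sigma_1\tau_3+i\gamma_5\Sigma_2)$ has levels $\sigma F\pm|\boldsymbol p+\sigma F\hat{\boldsymbol z}|$ with $\sigma=\pm1$. In the setting of Ref. [5] it gives exactly $\Phi-\Phi_N=F^2(1/G-3\mu^2/\pi^2)$. That approximation thus has no absolute minimum above $\mu_c$ unless the symmetry of the condensate is restricted.

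A comparison of all textures therefore needs more information about the short-distance behavior than the model contains. The current quark mass, an independent gradient term for the tensor field, and color superconductivity have also been left out. Including them, and recomputing the stellar equations of state [9, 10] with a modulated condensate, are problems for future work.
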